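# Tidal torque in black hole binaries at second post-Newtonian order, for general orbits and spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating black hole in a binary trades spin and mass with the orbit through the tide raised on its horizon. For comparable masses, published expressions for this exchange extend 1.5 post-Newtonian (PN) orders beyond the leading term when the spins are aligned, and stop at the leading term when they are not. We carry the calculation to relative 2PN order. (i) We find the secular rates of change of spin and mass for any mass ratio, for bound and unbound orbits, and for spins of any size and direction. (ii) For aligned spins we give the changes per orbit or per encounter as elementary integrals, exact in the eccentricity. (iii) We reach the same relative order for nonrotating holes, where the new terms are 6PN corrections to the luminosity. For two equal, maximally rotating holes, the new term changes the spin lost in a parabolic passage at ten total masses by about a third.

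## Introduction

The horizon of a black hole (BH) dissipates the tide raised by a companion, and so feels a torque [1]. Price and Whelan [2] suggested that for two rapidly rotating holes this torque might stall the inspiral. They had only the leading weak field formula, and explored the possibility by multiplying it by trial enhancement factors.

Part of the true factor has since been calculated [3]. For aligned spins it is known through relative 1.5PN order, for circular orbits from Saketh, Steinhoff, Vines and Buonanno [4] and for general planar orbits from Chiaramello and Gamba [5]. For misaligned spins the published results are of leading PN or leading post-Minkowskian order [6]. For nonrotating holes they also stop short of relative 2PN order [7]. Much longer series exist when the companion is a test mass [8–10].

The purpose of the present paper is to obtain the complete relative 2PN terms with no restriction on masses, eccentricity or spins. This requires the response of a Kerr hole and the tide that acts on it.

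For the response we use the standard worldline description, in which a hole reacts to the regularized curvature at its position. We fix the reaction by matching to BH perturbation theory, as in Ref. [4]. Saketh, Zhou and Ivanov [11] showed that spheroidal separability fixes the mixing of quadrupole and octupole tides. We extend this to the hexadecapole, which is needed here.

The 2PN tide of nonspinning bodies has been studied in particular coordinates, for its conservative effects [12]. We derive it in a short gauge invariant form from two test mass limits and circular orbit data. The idea of exploiting polynomial dependence on the masses in this way is borrowed from work on two-body scattering [13].

The spin and mass of a distorted hole can be redefined by local terms quadratic in the tide. Our rates are therefore meant up to total time derivatives, which affect neither the secular evolution nor the outcome of an encounter.

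## Slow tide approximation

We set $G=c=m_1+m_2=1$, $\nu=m_1m_2$ and $\mathbf a_A=\mathbf S_A/m_A$. We follow hole 1, with proper time $\tau$, and write $\chi=a_1/m_1$ and $\kappa=\sqrt{1-\chi^2}$.

The applied tide in its rest frame is $\mathcal Q_{ij}=\mathcal E_{ij}+i\mathcal B_{ij}$. The sign of $\mathcal B$ is such that a linearized Kerr field is $-m\,\partial_{ij}|\mathbf x-i\mathbf a|^{-1}$. For orbital speed $v$, separation $R$ and tidal frequency $\omega$, we have $m_1/R\lesssim v^2$, $m_1\omega\lesssim v^3$ and $m_1^2\mathcal Q\lesssim v^6$. Through relative order $v^4$ the response is therefore linear, and is needed only to first order in $\omega$.

We write an ingoing Teukolsky mode as
$$(r-ia_1\cos\theta)^4\psi_4=\Delta^2e^{-i\int K\,dr/\Delta}F(r)\,S_{lm}(\theta)e^{im\phi-i\omega\tau},$$
where $\Delta=r^2-2m_1r+a_1^2$, $K=(r^2+a_1^2)\omega-a_1m$, and the angular function has unit norm. The radial equation becomes
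$$\Delta F''+(3\Delta'-2iK)F'+(4-\lambda-10i\omega r)F=0. \tag{1}$$
The power absorbed is [14]
$$\frac{64m_1^5\,\omega}{\pi|C|^2}\,q(q^2+\kappa^2)(q^2+4\kappa^2)\,|F(r_+)|^2,\qquad q=2(1+\kappa)m_1\omega-m\chi, \tag{2}$$
and the torque is $m/\omega$ times the power. For $l=2$, to first order in $\omega$, the separation and Starobinsky constants are $\lambda=4-\frac{10}3a_1m\omega$ and $|C|^2=576(1-\frac43a_1m\omega)$.

To this order $F=1+\omega[\frac53i(r-r_+)+\int_{r_+}^rg\,dr]$, where $g$ is the regular solution of
$$\Delta g'+(3\Delta'+2ia_1m)g=10im_1 .$$
With $\rho=(r-r_+)/(r-r_-)$, this solution is
$$g\,dr=10im_1\,d\rho\int_0^1\frac{\xi^{2+im\chi/\kappa}(1-\rho)^4}{(1-\rho\xi)^6}\,d\xi .$$
The integral over $0<\rho<1$ gives $1/[5(1-\xi)]$, so that
$$\operatorname{Re}\int_{r_+}^\infty g\,dr=2m_1B_m,\qquad B_m=\operatorname{Im}\frac{\Gamma'}{\Gamma}\Big(3+\frac{im\chi}{\kappa}\Big). \tag{3}$$

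Far from the hole the mode is an expansion in $m_1$ and $\mathbf a_1$. Its $m_1^0$ term is the applied field, a flat space mode with $F=A(1+\frac53i\omega r+\dots)$. This identification could be ambiguous by regular flat space solutions with coefficients polynomial in $m_1$ and $\mathbf a_1$. Through order $v^4$, rotational invariance allows only a factor $1+b\,m_1\omega$. Reflection reverses $\omega$ at fixed chirality, so $b$ is imaginary and drops out. Hence $|F(r_+)|^2=|A|^2(1-4m_1\omega B_m)$.

We next relate $A$ to $\mathcal Q_{ij}$. For $m_1=0$, Eq. (1) is solved to first order in $a_1\omega$ by
$$F\propto\int_0^2e^{i\omega r\xi}\,\xi^4\big(1+\tfrac13a_1m\omega\xi\big)\,d\xi .$$
The outgoing wave comes from the endpoint $\xi=2$, and its amplitude is proportional to $A(1+\frac19a_1m\omega)$.

A regular flat space solution is a superposition of plane waves, weighted by its outgoing radiation pattern. The operator $-i\mathbf a_1\cdot\nabla$ multiplies this pattern by $D=a_1\omega\cos\theta$. The tide at the origin measures the overlap of the pattern with the spin-weighted harmonic $Y_{2m}$. The outgoing amplitude of our mode is instead its overlap with $S_{2m}$, an eigenfunction of $\mathbf J^2-4D-D^2$, where $\mathbf J^2=l(l+1)$.

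We put $S_{2m}\propto\sum b_nD^nY_{2m}$ with $b_0=1$. The $l=n+2$ part of the eigenvalue equation gives $n(n+5)b_n=4b_{n-1}+b_{n-2}$, so $b_1=\frac23$ and $b_2=\frac{11}{42}$. The $l=2$ modes thus respond to
$$\hat{\mathcal Q}_{ij}=\Big[1-\tfrac23\,i\,\mathbf a_1\!\cdot\!\nabla-\tfrac{11}{42}(\mathbf a_1\!\cdot\!\nabla)^2\Big]\mathcal Q_{ij}. \tag{4}$$
The largest omitted term is $a_1^2\omega\nabla\mathcal Q\sim v^5\mathcal Q$.

Let $\hat{\mathcal Q}_m$ be the components of (4) in an orthonormal basis of trace-free tensors with azimuthal number $m$ about $\mathbf a_1$. For $a_1=0$, the relation $|\psi_4|=\frac12|\mathcal Q_{ij}\bar m^i\bar m^j|$ gives $|A|^2=\frac\pi5|\mathcal Q_m|^2$. Since $\langle\cos\theta\rangle=m/3$ in the state $Y_{2m}$, our sum for $S_{2m}$ has norm $1+\frac29a_1m\omega$. In general, then,
$$|A|^2=\tfrac\pi5\big(1-\tfrac23a_1m\omega\big)|\hat{\mathcal Q}_m|^2 .$$

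The $l=3$ modes enter at relative order $v^4$, so the static solution $F=A(r-m_1+\frac13ia_1m)$ suffices. Here $|C|^2=14400$ and $|A|^2=\frac\pi{21}|\mathcal Q_{3m}|^2$, where $\mathcal Q_{3m}$ are the components of $\partial_{\langle k}\mathcal Q_{ij\rangle}$. Higher $l$ do not contribute. The power (2) is now $\omega G_{2m}|\hat{\mathcal Q}_m|^2$ or $\omega G_{3m}|\mathcal Q_{3m}|^2$, with
$$\begin{aligned}
G_{2m}&=\tfrac{1}{45}m_1^5\,q(q^2+\kappa^2)(q^2+4\kappa^2)\big[1+m_1\omega(\tfrac23m\chi-4B_m)\big],\\
G_{3m}&=\tfrac{1}{42525}m_1^7\,q(q^2+\kappa^2)(q^2+4\kappa^2)(q^2+9\kappa^2).
\end{aligned}\tag{5}$$

Expanding in $\omega$ and returning to the time domain, we find
$$\begin{aligned}
\frac{dS_1}{d\tau}&=\sum_mm\Big\{\frac{m_1^5}{45}\Big[-\alpha_m|\hat{\mathcal Q}_m|^2+m_1\beta_m\operatorname{Im}\big(\hat{\mathcal Q}_m\dot{\hat{\mathcal Q}}{}_m^*\big)\Big]+G_{3m}(0)|\mathcal Q_{3m}|^2\Big\},\\
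\frac{dm_1}{d\tau}&=\sum_m\Big\{\frac{m_1^5}{45}\Big[-\alpha_m\operatorname{Im}\big(\hat{\mathcal Q}_m\dot{\hat{\mathcal Q}}{}_m^*\big)+m_1\beta_m|\dot{\hat{\mathcal Q}}_m|^2\Big]+G_{3m}(0)\operatorname{Im}\big(\mathcal Q_{3m}\dot{\mathcal Q}_{3m}^*\big)\Big\},
\end{aligned}\tag{6}$$
where
$$\begin{aligned}
\alpha_m&=m\chi(m^2\chi^2+\kappa^2)(m^2\chi^2+4\kappa^2),\\
\beta_m&=2(1+\kappa)(5m^4\chi^4+15m^2\chi^2\kappa^2+4\kappa^4)+\alpha_m\big(4B_m-\tfrac23m\chi\big).
\end{aligned}$$
These coefficients stay finite as $\chi\to1$, where $B_m\to\pi/2$ for $m>0$.

The time derivative in (6) needs care. We take $m_1$ to be the Kerr mass belonging to the hole's area and spin. The hole's energy also contains the coupling of its permanent quadrupole, $H_Q=-\frac12m_1a_1^ia_1^j\mathcal E_{ij}$. A dissipative torque $\mathbf T$ changes $H_Q$ at the rate $\boldsymbol\Omega_Q\cdot\mathbf T$, where $\boldsymbol\Omega_Q=\partial H_Q/\partial\mathbf S_1$, and this rate must be subtracted from the power. Equivalently, the dots in (6) are taken in a frame rotating at $\boldsymbol\Omega_Q$ relative to parallel transport. This is a $v^3$ effect. Its analog for the permanent octupole is of order $v^6$.

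## Weak field approximation

We first find the tide with the spins omitted. The radiation reaction field is of relative order $v^5$, so the orbit may be taken to be conservative. Let $\mathbf z$ be its normal. Let $\mathbf n$ and $\mathbf b$ be the principal axes of $\mathcal E$ in the orbital plane, with $\mathbf n$ at an angle $\psi$ from a parallel transported direction. Reflection symmetry gives
$$\mathcal Q=m_2\Big[\tfrac12Z_0(3\mathbf{zz}-\mathbf 1)-\tfrac32Z_2(\mathbf{nn}-\mathbf{bb})-3iZ_1(\mathbf{nz}+\mathbf{zn})\Big]. \tag{7}$$
That the same $\mathbf n$ appears in the magnetic term will be justified shortly. Electric–magnetic cross terms cancel in (6) between $m$ and $-m$. We therefore need $Z_0$, $Z_2$ and $\dot\psi$ to relative 2PN order, and $Z_1$ to relative 1PN order.

We label an orbit of total energy $E$ and angular momentum $J$ by
$$\gamma=\frac{E^2-m_1^2-m_2^2}{2m_1m_2},\qquad \varepsilon=\gamma^2-1,\qquad L=\frac{EJ}{m_1m_2}. \tag{8}$$

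In harmonic coordinates the regularized 2PN field, the equations of motion and the conserved charges are Poincaré covariant. They are polynomials in the velocities and in the masses divided by the separation [15]. The numerators in (8) vanish with either mass, so $\varepsilon$ and $L$ are also polynomial in the masses.

In the frame in which body 1 is momentarily at rest, we can trade the radial and transverse velocities for $\varepsilon$ and $L$. Each scalar that we need is then a Newtonian prefactor times a series, with purely numerical coefficients, in the four 1PN quantities
$$\varepsilon,\qquad w=L^2/R^2,\qquad m_1u,\qquad m_2u\qquad(u=1/R).$$
Here $R$ is the separation in that frame, or its product with any such series that starts with 1. The limits $m_1\to0$ and $m_2\to0$ determine every term not divisible by $\nu u^2$.

For $m_1\to0$, hole 1 follows a Schwarzschild geodesic. With $R$ the areal radius, Marck's solution [16] gives (7) exactly, with
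$$\begin{gathered}
\dot R^2=\varepsilon+2u-w+2uw,\qquad \dot\psi=\frac{\gamma L}{R^2+L^2},\\
R^3Z_0=1+3w,\qquad R^3Z_2=1+w,\qquad R^4Z_1=L\sqrt{1+w}.
\end{gathered}\tag{9}$$
An angle between the electric and magnetic axes must be odd in both $L$ and $\dot R$. At 1PN order it is a mass-independent multiple of $L\dot R/R$, and this limit shows that it vanishes.

For $m_2\to0$, body 2 follows a geodesic $r(t),\phi(t)$ around hole 1, and $\tau=t$. We write $U=1/r$, $W=L^2/r^2$, $f=1-2U$ and $p=dr/d\tau_2$. Then
$$\gamma^2=p^2+f(1+W),\qquad \frac{dp}{d\tau_2}=\frac{W-U-3UW}{r},\qquad \frac{d\phi}{d\tau_2}=\frac L{r^2},\qquad \frac{dt}{d\tau_2}=\frac\gamma f .$$
We find the tide by reciprocity. Give body 1 a small quadrupole $I^{ij}(t)$, with time-symmetric field $h_{\mu\nu}$. The cross term in the two-body action can be evaluated on either worldline, so
$$-\int I^{ij}\mathcal E_{ij}\,dt=m_2\int h_{\mu\nu}u_2^\mu u_2^\nu\,d\tau_2 . \tag{10}$$
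The right side is gauge invariant because the orbit is a geodesic.

In Regge–Wheeler gauge, with $Y=3I^{ij}x^ix^j/r^2$, we put $h_{tt}=fHY$, $h_{rr}=HY/f$, $h_{tr}=\Lambda\,\partial_tY$ and $h_{AB}=r^2\Omega_{AB}\tilde KY$. The vacuum equations are
$$(f\Lambda)'=H+\tilde K,\qquad f(H-\tilde K)'+\frac{2H}{r^2}=\partial_t^2\Lambda,\qquad \tilde K'+\frac{r-3}{r^2f}\tilde K-\frac Hr=\frac{3\Lambda}{r^2}.$$
Their decaying near zone solution begins
$$\begin{aligned}
r^3H&=1+3U+\tfrac{50}7U^2+\big(\tfrac12+\tfrac43U\big)r^2\partial_t^2+\tfrac1{24}r^4\partial_t^4,\\
r^3\tilde K&=1+\tfrac52U-\tfrac12r^2\partial_t^2,\qquad -r^2\Lambda=1+\tfrac{23}6U+\tfrac16r^2\partial_t^2 .
\end{aligned}$$
Time symmetry forbids a redefinition of $I^{ij}$ by $m_1\dot I^{ij}$, and one by $m_1^2\ddot I^{ij}$ is of order $v^6$.

Integrating (10) by parts gives $Z_me^{im\psi}=\sum_n(-d/dt)^n(A_ne^{im\phi})$ for $m=0,2$, where
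$$\begin{gathered}
r^3A_0=\gamma\big(1+3U+\tfrac{50}7U^2\big)+\gamma^{-1}\big[p^2(1+3U)+W(1+\tfrac12U)\big],\\
r^2A_1=-2p\big(1+\tfrac{23}6U\big),\qquad rA_2=\gamma\big(\tfrac12+\tfrac43U\big)+\tfrac12(p^2-W),\\
A_3=-\tfrac13p,\qquad A_4=\tfrac1{24}r .
\end{gathered}$$
The geodesic equations reduce the sum to
$$\begin{aligned}
r^3Z_me^{im(\psi-\phi)}={}&1-\tfrac32p^2+\tfrac{15}8p^4+\big(3-\tfrac12m^2\big)W\big(1-\tfrac52p^2\big)+\tfrac12U\\
&+U\Big[-6p^2+\big(\tfrac{13}8+\tfrac{13}{12}m^2\big)W-\tfrac{17}{28}U+\tfrac{91}{12}\,im\,pL/r\Big].
\end{aligned}\tag{11}$$

A current quadrupole is treated in the same way. Its field has $h_{tA}\propto h_0$ and $h_{rA}\propto h_1\partial_t$, with
$$h_0=f(fh_1)',\qquad \partial_t^2h_1-h_0'+2h_0/r+4fh_1/r^2=0 .$$
Thus $r^2h_0=1+\frac43U+\frac16r^2\partial_t^2$ and $h_1=-1/r$, to the order needed. The same integration by parts gives
$$r^4Z_1=L\big(1-2p^2+\tfrac12W+\tfrac23U\big). \tag{12}$$

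To combine the two limits we need a radius that agrees with that of (9) when both masses vanish. We define $R$ by evaluating the function $r(\tau_2)$ at the shifted time
$$\sigma=\tau_2+\frac{rp}{1+\gamma}-\frac p4,\qquad\text{so that}\qquad R=r\big(1+\tfrac12p^2-\tfrac18p^4-\tfrac18Up^2\big).$$
In flat space this is $r\sqrt{1+p^2}$, the distance in the rest frame of body 2, as required. By construction, $(dR/d\sigma)^2$ has the form given in (9).

We rewrite (11), (12) and $N=dt/d\sigma$ in terms of $R$, and add the possible mixed terms. For any mass ratio the result is
$$\begin{aligned}
N^2\dot R^2&=\varepsilon+2u-w+2uw+\nu u^2(c_1+c_2u),\\
N&=1+\tfrac32m_1u\big(1+\tfrac34\varepsilon\big)+\big(\tfrac92m_1^2+c_3\nu\big)u^2,\\
R^3Z_0&=\mathcal A+3w+7m_1uw,\qquad R^3Z_2=\mathcal A+w+\tfrac{34}3m_1uw,\\
\mathcal A&=1+\tfrac12m_1u-\tfrac{43}8m_1u\varepsilon-\big(\tfrac{159}{14}m_1^2+c_4\nu\big)u^2,\\
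R^4Z_1&=L\big(1+\tfrac12w+\tfrac23m_1u\big),\\
\dot\psi&=\frac{\gamma L}{R^2+L^2}\Big[1+m_1u\big(25w-\tfrac{209}{12}\varepsilon-\tfrac{509}{12}u\big)+c_5\nu u^2\Big].
\end{aligned}\tag{13}$$
Here $c_2$ could be linear in $m_1$, and the other $c_i$ are numbers. The same $c_4$ appears in $Z_0$ and $Z_2$ because the tide is axisymmetric for $L=0$. No other mixed terms are needed. A term $\nu u^2w$ in $\dot R^2$ is absorbed by $c_3$, and a term $\nu u^2\varepsilon$ is removed by the remaining freedom $R\to R(1+\text{const}\times\nu u^2)$.

Circular orbits, of frequency $\Omega=x^{3/2}$, fix all five constants. Their 2PN energy and angular momentum [15] are equivalent to
$$k\equiv L^{-2}=x-\big(3-\tfrac23\nu\big)x^2+\big(\tfrac52\nu+\tfrac13\nu^2\big)x^3,\qquad -\varepsilon=k+(2-\nu)k^2+\big(9-\tfrac{33}4\nu+\nu^2\big)k^3 .$$
A double root of $\dot R^2$ requires
$$-\varepsilon=k+(2+\nu c_1)k^2+\big[(3+\nu c_1)^2+\nu c_2\big]k^3 .$$
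Hence $c_1=-1$, $c_2=-\frac94$, and $u=x(1-\frac13\nu x+\frac18\nu x^2)$.

The periastron advance factor and the redshift of body 1 are [17]
$$\begin{aligned}
\Omega/\Omega_r&=1+3x+\big(\tfrac{27}2-7\nu\big)x^2,\\
d\tau/dt&=1-\big(\tfrac32m_2-\tfrac12\nu\big)x-\big(\tfrac98m_2+\tfrac38\nu+\tfrac14\nu m_2-\tfrac5{24}\nu^2\big)x^2 .
\end{aligned}\tag{14}$$
Their product is $\Omega/2\pi$ times the proper period of small radial oscillations. According to (13), the $x^2$ coefficient of this product is
$$\tfrac{63}8+\tfrac{45}8m_1+\big(c_3-\tfrac{61}8\big)\nu+\tfrac14\nu m_1+\tfrac5{24}\nu^2 ,$$
which agrees with (14) for $c_3=\frac32$.

To first order in $m_1/m_2$, with $y=(m_2\Omega)^{2/3}$, the vertical tidal eigenvalue is [18]
$$m_2^3Z_0=\frac{y^3}{1-3y}-\frac{m_1}{m_2}\Big(y^3+\tfrac32y^4+\tfrac{23}8y^5+\dots\Big).$$
Equation (13) gives the same expression with $c_4-\frac{35}4$ in place of $\frac{23}8$.

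Finally, the orbital frequency minus the spin precession frequency, per unit proper time, is [19]
$$\dot\psi=\Omega\big[1-\nu x+\big(\tfrac13\nu^2-\tfrac32\nu\big)x^2\big].$$
Equation (13) gives the same expression with $c_5-\frac12$ in place of $-\frac32$. Altogether,
$$c_1=-1,\qquad c_2=-\tfrac94,\qquad c_3=\tfrac32,\qquad c_4=\tfrac{93}8,\qquad c_5=-1. \tag{15}$$
The matching is overdetermined, since none of the $\nu^2$ or $\nu m_1$ terms was adjusted. The result also reproduces the self-force correction $2y^3+2y^4-\frac{19}4y^5$ to the radial eigenvalue [18], which we did not use.

We now restore the spins. Their effects on the tide enter (6) at order $v^3$, so their PN corrections are negligible and they can simply be added. Let $\mathbf R=R\mathbf n$, $\mathbf V=\dot{\mathbf R}$, $\mathbf L=\mathbf R\times\mathbf V$, and
$$\mathbf a_0=\mathbf a_1+\mathbf a_2,\qquad \mathbf a_*=m_1\mathbf a_1+m_2\mathbf a_2,\qquad \bar{\mathbf a}=\mathbf a_2+\tfrac23\mathbf a_1 .$$

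The linearized field of hole 2 is that of a point mass at complex separation $\mathbf y=\mathbf R-i\mathbf a_2$ [20]. The boost to the frame of hole 1 acts as the imaginary rotation $\mathbf y\to\mathbf y+i\mathbf y\times\mathbf V$. Applying (4), we find that $\hat{\mathcal Q}$ is the tensor (7) plus
$$m_2\Big[i\bar{\mathbf a}\!\cdot\!\nabla-(\bar{\mathbf a}\times\mathbf V)\!\cdot\!\nabla-(\bar{\mathbf a}\!\cdot\!\nabla)(\mathbf L\!\cdot\!\nabla)+\tfrac12(\bar{\mathbf a}\!\cdot\!\nabla)^2+\tfrac5{126}(\mathbf a_1\!\cdot\!\nabla)^2\Big]\partial_{ij}\frac1R, \tag{16}$$
where the derivatives act only on $1/R$. The octupole tide is $-m_2\partial_{ijk}R^{-1}$.

Equations (13) are first integrals of an equation of motion for $\mathbf R$. With the covariant spin condition, the spins add to it the known acceleration [21]
$$\frac{6\mathbf n\,(\mathbf n\times\mathbf V)\cdot\mathbf a_0-\mathbf V\times(3\mathbf a_0+\mathbf a_*)+3\dot R\,\mathbf n\times(\mathbf a_0+\mathbf a_*)}{R^3}-\frac12\nabla(\mathbf a_0\!\cdot\!\nabla)^2\frac1R . \tag{17}$$
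The frame used in (6), in which $\mathbf a_1$ is fixed, rotates relative to these axes. Its angular velocity is the sum of $\boldsymbol\Omega_Q$ and the Lense–Thirring rate,
$$m_2R^{-3}\big[3(\mathbf n\cdot\mathbf a_0)\mathbf n-\mathbf a_0\big]. \tag{18}$$

Equation (6), with the tide given by (7), (13), (15) and (16) and the motion corrected by (17) and (18), is our general result. It holds for arbitrary spin directions, with relative error $O(v^5)$.

## Aligned spins

When both spins are along $\mathbf z$, the rates can be integrated explicitly. We now let $\chi$ and $a_A$ be signed, and put
$$L=E(J-S_1-S_2)/\nu-\tfrac12\varepsilon(m_2a_1+m_1a_2).$$
The acceleration (17) adds $[a_0^2-2L(a_0+a_*)]u^3$ to $\dot R^2$, and $2a_*u^3$ to the orbital angular velocity. The tensor (16) replaces $L$ by $L-\bar a$ in $Z_1$, turns the principal axes through an angle $\bar a\dot R/R$, and changes $Z_2$. With (18) included, the corrections are
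$$\begin{aligned}
R^3\,\delta Z_2&=\big[-2\bar aL+\tfrac52\bar a^2+\tfrac{25}{126}a_1^2\big]u^2,\\
R^2\,\delta\dot\psi&=(2a_*+m_2a_0)u+\bar a(2w-3u-\varepsilon).
\end{aligned}\tag{19}$$

The radial function $N^2\dot R^2$ is a cubic in $u$. We define $v$ and $e$ by writing its two small roots as $v^2(1\pm e)$, and set
$$u=v^2s,\qquad s=1+e\cos\eta,\qquad d=1-e^2 .$$
Factoring the cubic gives
$$\begin{gathered}
\varepsilon=-v^2d(1-cd),\qquad v^2L^2=1-\nu v^2+(4-d)c,\qquad \frac{d\tau}{d\eta}=\frac{N}{v^3s^2\sqrt{1-c(d+2s)}},\\
c=v^2-(a_0+a_*)v^3+\big(4-d-\tfrac{17}8\nu+\tfrac12a_0^2\big)v^4 .
\end{gathered}\tag{20}$$
Thus $v$ and $e$ are gauge invariant functions of $E$ and $J$.

In (7), the squared norms of the $m=\pm2$, $\pm1$ and $0$ parts are $\frac92m_2^2Z_2^2$, $18m_2^2Z_1^2$ and $\frac32m_2^2Z_0^2$. The octupole has squared norm $90m_2^2/R^8$, of which $\frac58$ lies in $m=\pm3$ and the rest in $m=\pm1$. Substitution in (6) gives
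$$\begin{aligned}
\Delta S_1=-\frac{m_1^5m_2^2}{5}\,v^9\!\int\! d\eta\,s^4\Big\{&\alpha_2\,\mathcal I+2\alpha_1(L-\bar a)^2v^4s^2\big[1+v^2(s^2+h)\big]\\
&-2m_1\beta_2v^3s^2+m_1^2\alpha_{\rm o}v^4s^2\Big\},
\end{aligned}\tag{21}$$
$$\begin{aligned}
\Delta m_1=-\frac{m_1^5m_2^2}{5}\,\gamma Lv^{13}\!\int\! d\eta\,s^6\Big\{&\alpha_2\,\mathcal J+2\alpha_1(L-\bar a)^2v^4s^2(1+v^2h)+m_1^2\alpha_{\rm o}v^4s^2\\
&-m_1v^3\big[2\beta_2s^2+\tfrac32(3\beta_2+\beta_0)e^2\sin^2\eta\big]\Big\}.
\end{aligned}\tag{22}$$
Here $h=s+\frac12d+\frac{17}6m_1s$, and
$$\alpha_2=8\chi(1+3\chi^2),\qquad \alpha_1=\chi(4-3\chi^2),\qquad \alpha_{\rm o}=\tfrac2{63}\chi(72+617\chi^2+678\chi^4).$$
The functions $\mathcal I$ and $\mathcal J$ are defined by $Z_2^2\,d\tau=v^9s^4\mathcal I\,d\eta$ and $Z_2^2\,d\psi=\gamma Lv^{13}s^6\mathcal J\,d\eta$. From (13), (19) and (20),
$$\begin{aligned}
\mathcal I={}&1+v^2\big(2s^2+s+\tfrac12d+\tfrac52m_1s\big)-v^3\big[4\bar as^2+(a_0+a_*)(s+\tfrac12d)\big]\\
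&+v^4\Big[s^4+2s^3+\big(\tfrac{19}2-d\big)s^2+\big(4+\tfrac12d\big)s+2d-\tfrac18d^2\\
&\qquad+m_1\big(\tfrac{80}3s^3-\tfrac{391}{28}s^2+\tfrac{87}8sd\big)-\nu\big(\tfrac{51}7s^2+\tfrac{17}8s+\tfrac{17}{16}d\big)\\
&\qquad+\tfrac12a_0^2\big(s+\tfrac12d\big)+\big(5\bar a^2+\tfrac{25}{63}a_1^2\big)s^2\Big],\\[4pt]
\mathcal J={}&\mathcal I-v^2s^2+v^3\big[(2a_*+m_2a_0)s+\bar a(2s^2-3s+d)\big]\\
&+v^4\Big[-s^4-s^3-\big(4-\tfrac12d\big)s^2+m_1\big(\tfrac{45}2s^3-\tfrac{509}{12}s^2+\tfrac{209}{12}sd\big)\Big].
\end{aligned}\tag{23}$$

The range of integration is $|\eta|\le\pi$ for one radial period, and $|\eta|\le\arccos(-1/e)$ for an unbound encounter. Since $e^2\sin^2\eta=2s-s^2-d$, every integrand is a polynomial in $s$. For $e\le1$ one needs only
$$\int s^nd\eta=2\pi\sum_j\binom n{2j}\binom{2j}j\Big(\frac e2\Big)^{2j}.$$

For nonrotating holes the $\alpha_m$ vanish and $\beta_m=16$. The first line of (5) is then accurate up to relative terms of order $m_1^2\omega^2$, and $G_{3m}=16m_1^8\omega/4725$. The same tide therefore gives the rates through relative 2PN order:
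$$\begin{aligned}
\dot S_1&=\tfrac{32}5m_1^6m_2^2\big(Z_2^2+Z_1^2+\tfrac27m_1^2u^8\big)\dot\psi,\\
\dot m_1&=\dot\psi\,\dot S_1+\tfrac{32}5m_1^6m_2^2\big(\tfrac14\dot Z_2^2+\tfrac1{12}\dot Z_0^2+\dot Z_1^2+\tfrac{16}{21}m_1^2u^{10}\dot R^2\big).
\end{aligned}\tag{24}$$
With (13) and (20), these too integrate as polynomials in $s$.

The limit $m_2\to0$ can be compared with independent results of BH perturbation theory. No flux was used in fixing our constants, so these comparisons are tests. For a circular orbit,
$$v^2=x\big[1-\tfrac13\nu x+(a_0-\tfrac13a_*)x^{3/2}+(\tfrac18\nu-\tfrac12a_0^2)x^2\big].$$
In units of $\frac{32}5m_2^2x^{15/2}$, the $x^2$ term of the power that follows from (22) is
$$-\tfrac{43}7\chi-\tfrac{4651}{336}\chi^3-\tfrac{17}{56}\chi^5,$$
as found by Tagoshi, Mano and Takasugi [8]. This tests both coefficients in (4). For eccentric orbits, the 1PN term of (21) linear in $\chi$ agrees with Ref. [9].

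The 2PN terms that vanish on circular orbits are tested by (24). In units of $\frac{64\pi}5m_2^2v^{15}$, it gives
$$\Delta m_1=1+7v^2+\tfrac{701}{14}v^4+e^2\big(\tfrac{31}2+135v^2+\tfrac{49439}{42}v^4\big)+O(e^4).$$
We divide by the radial period and reexpand in the mean azimuthal frequency $x^{3/2}$. The mean power becomes $\frac{32}5m_2^2x^9$ times
$$1+4x+\tfrac{172}7x^2+e^2\big(23+\tfrac{215}2x+\tfrac{17263}{21}x^2\big).$$
In the opposite limit $e\to1$, the coefficient of $x^2(1-e^2)^{-19/2}$ is $3116.457$. Both results agree with Eqs. (3.2)–(3.4) of Munna, Evans and Forseth [10].

## Discussion

We return to the binary of Ref. [2], with equal masses and maximal aligned spins. For a circular orbit, Eqs. (14), (20) and (21) give $dS_1/dt=-x^6\mathcal F/20$, where
$$\mathcal F=1+\tfrac{23}{16}x-\big(\tfrac{101}{48}+2\pi\big)x^{3/2}+\tfrac{13901}{1344}x^2+O(x^{5/2}).$$
This series takes the place of the trial enhancement factors. The torque on the two holes together is $\frac14x^{5/2}\mathcal F$ times the quadrupole radiation torque.

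The stalls modeled in Ref. [2] occur near $x=\frac13$ and $x=\frac14$. They would require $\mathcal F$ of about 60 and 130, while the series gives 1.01 and 0.96. Its terms are not steadily decreasing at these frequencies, however. We find no sign of a large enhancement, but a PN calculation cannot exclude one at merger.

The new terms are larger on eccentric orbits. For a parabolic passage of the same two holes, Eq. (21) gives
$$\Delta S_1=-\frac{7\pi}{16}\,v^9\big(1+10.86\,v^2-46.88\,v^3+130.37\,v^4+\dots\big).$$
At a periastron $R=10$, where $v^2=0.05$, the three corrections are $+0.54$, $-0.52$ and $+0.33$. The first two nearly cancel, so the 2PN term supplies almost all of the departure from the leading formula at this order.

The response (5) is also sufficient at relative 2.5PN order. That order requires in addition the next term in (4), the PN corrections to the spin-dependent tide, and radiation reaction. At relative 3PN order, terms nonlinear in the tide appear and linear BH perturbation theory no longer suffices.
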